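\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[tmargin=35mm,bmargin=30mm,hmargin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\add}{\operatorname{\mathsf{add}}}
\newcommand{\proj}{\operatorname{\mathsf{proj}}}
\newcommand{\fmod}{\operatorname{\mathsf{mod}}}
\newcommand{\smod}{\operatorname{\underline{\mathsf{mod}}}}
\newcommand{\Kb}{\mathsf{K}^{\rm b}}
\newcommand{\Db}{\mathsf{D}^{\rm b}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\ttilt}[1]{{#1}\text{-}\mathrm{tilt}\,}
\newcommand{\kD}{\mathbb{D}}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\title[Third syzygies and tilting-discreteness]{Third syzygies and tilting-discrete self-injective algebras which are not silting-discrete}
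\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show, by a computation with Cartan matrices, that a self-injective algebra is tilting-discrete if the third syzygy fixes every object of the stable category that is fixed by the Nakayama functor. This gives a short proof of the theorem of Adachi and Kase that certain mesh algebras $A_{n,m}$ are tilting-discrete but not silting-discrete.
\end{abstract}
\maketitle

\section{Introduction}
Tilting objects govern derived equivalences, and silting objects form a larger class which is closed under mutation (\cite{AI12}). An algebra is called silting-discrete if each interval between a silting object and one of its shifts contains only finitely many basic silting objects (\cite{Ai13}). Tilting-discreteness is the analogous condition on tilting objects.

The two conditions agree for symmetric algebras. Adachi--Kase (\cite{AK24}) showed that they differ for self-injective algebras. Their main result, \cite[Theorem 4.1]{AK24}, concerns a family $A_{n,m}$ of stable Auslander algebras of self-injective Nakayama algebras, whose presentation is recalled in Section \ref{sec:example}. Our aim is to give a simple proof of it, in the following form.

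\begin{theorem}[Theorem \ref{thm:main}]\label{thmA}
Over an algebraically closed field, the algebra $A_{n,m}$ is tilting-discrete if $\gcd(n-1,m)=1$, and it is not silting-discrete if $n,m\ge 5$.
\end{theorem}

In \cite{AK24} it is assumed in addition that $n$ is odd and that the characteristic does not divide $m$. The hard part is tilting-discreteness, and we know of two earlier proofs. Adachi--Kase compute the endomorphism algebra of every irreducible $\nu$-stable mutation of $A_{n,m}$, and they control two-term tilting objects through a skew group algebra and the $\tau$-tilting theory of preprojective algebras. Kimura--Koshio--Kozakai--Minamoto--Mizuno (\cite[Theorem 5.8]{KKKMM}) treat these mesh algebras by developing silting theory for skew group algebra extensions in arbitrary characteristic. They identify the poset of tilting objects with that of the preprojective algebra of type $\mathbf{A}_n$, whose tilting-discreteness is a main theorem of Aihara--Mizuno (\cite{AM17}). In view of their work, we claim no priority for the weaker hypotheses in Theorem \ref{thmA}.

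Our proof determines no endomorphism algebra, and it uses neither skew group algebras nor any result on preprojective algebras. It rests on the following observation, where $\Omega$ is the syzygy functor and $\nu$ is the Nakayama functor.

\begin{theorem}[Theorem \ref{thm:syzygy}]\label{thmB}
Let $A$ be a basic self-injective algebra over an algebraically closed field. If $\nu M\cong M$ implies $\Omega^3M\cong M$ in the stable category of $A$, then $A$ is tilting-discrete.
\end{theorem}

The hypothesis is a derived invariant. It forces the Cartan form to be positive definite on $\nu$-invariant vectors, and it bounds the dimension of the algebra in terms of the number of simple modules. Hence the classes of basic tilting objects in the Grothendieck group are lattice points of a fixed ellipsoid. For $A_{n,m}$, the hypothesis is read off from three terms of a projective resolution.

Several ideas are borrowed. Finiteness from a positive definite Cartan matrix and bounded Cartan invariants is due, for symmetric algebras, to Eisele--Janssens--Raedschelders (\cite{EJR18}; see also \cite[Theorem 4.1]{Ai25}). The Cartan form on $\nu$-invariant vectors was used by Hiramae (\cite{Hi24}) to detect $\tau$-tilting infiniteness. Our positivity argument is the classical one for subadditive functions (\cite{HPR80}), which was applied to third syzygies of simple modules in \cite{BES07}. The description of $\Omega^3$ for mesh algebras is well known (see \cite{BBK02,Du12}). The reduction to two-term objects, used in both earlier proofs, is due to Aihara--Mizuno. What we add is that a single derived invariant condition supplies both the positivity and the bound, so that the derived equivalence class need not be known. Unlike the earlier proofs, ours does not describe that class or the poset of tilting objects.

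\subsection*{Notation}
We work over an algebraically closed field $K$ and write $\kD:=\Hom_K(-,K)$. Algebras and modules are finite dimensional, modules are right modules, and paths are composed from left to right. For an algebra $A$, let $|A|$ be the number of isomorphism classes of simple modules, $\smod A$ the stable category, and $\nu:=-\otimes_A\kD A$. An object $X$ is \emph{$\nu$-stable} if $\nu X\cong X$. For an automorphism $\sigma$ of $A$ and a module $M$, we denote by $M_\sigma$ the space $M$ with the action $x\cdot c:=x\sigma(c)$.

\section{A sufficient condition for tilting-discreteness}
Throughout this section, $A$ is a basic self-injective algebra. Thus $\nu$ is an exact auto-equivalence of $\fmod A$ which permutes the indecomposable projective modules.

\subsection{Tilting objects}
For $X,Y\in\Kb(\proj A)$, write $X\ge Y$ if $\Hom(X,Y[i])=0$ for all $i>0$. An object $X$ is \emph{presilting} if $X\ge X$, and \emph{silting} if it also generates $\Kb(\proj A)$ as a thick subcategory. A silting object $X$ is \emph{tilting} if $\Hom(X,X[i])=0$ for all $i<0$. For a basic tilting object $M$ and $d\ge1$, let $\ttilt{(d+1)_M}A$ be the set of isomorphism classes of basic tilting objects $N$ with $M\ge N\ge M[d]$. We call $A$ \emph{tilting-discrete} if all these sets are finite. Replacing ``tilting'' by ``silting'' defines \emph{silting-discrete} algebras.

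We represent objects by minimal complexes, that is, complexes with radical differentials. These are unique up to isomorphism of complexes, and $A\ge X\ge A[d]$ holds exactly when $X$ is concentrated in degrees $-d,\dots,0$. For $d=1$, we call such an $X$ \emph{two-term}. We use the following general facts.
\begin{itemize}
\item[(F1)] A basic silting object is tilting if and only if it is $\nu$-stable, and then its endomorphism algebra is self-injective (\cite[Theorem A.4]{Ai13}, \cite[Theorem 2.1]{ANR13}).
\item[(F2)] For a tilting object $T$ with $B:=\End(T)$, there is a triangle equivalence $\Db(\fmod A)\to\Db(\fmod B)$ which sends $T$ to $B$, restricts to $\Kb(\proj A)\simeq\Kb(\proj B)$ and commutes with the Nakayama functors (\cite[\S\S3, 5]{Ri91}). Moreover, $\smod A\simeq\Db(\fmod A)/\Kb(\proj A)$, with $\Omega$ corresponding to $[-1]$ (\cite[Theorem 2.1]{Ri89}).
\item[(F3)] The relation $\ge$ partially orders the isomorphism classes of basic silting objects. If $A=P\oplus P'$ with $P\ne0$ and $f$ is a minimal left $\add P'$-approximation of $P$, then $\operatorname{cone}(f)\oplus P'$ is a basic silting object strictly smaller than $A$ (\cite[Theorems 2.11, 2.31 and Proposition 2.33]{AI12}).
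\item[(F4)] A basic two-term silting object is determined by its class in $K_0(\proj A)$ (\cite[Theorems 3.2, 5.5]{AIR14}). Each two-term presilting object is a direct summand of a two-term silting object (\cite[Proposition 2.16]{Ai13}).
\end{itemize}

The next criterion is contained in \cite[Theorem 1.2]{AM17}. We recall the argument for completeness.

\begin{proposition}[Aihara--Mizuno]\label{prop:AM}
If $\ttilt{2_M}A$ is finite for every basic tilting object $M$, then $A$ is tilting-discrete.
\end{proposition}
\begin{proof}
Let $d\ge2$ and $N\in\ttilt{(d+1)_M}A$. Choose $L$ minimal among the elements of $\ttilt{2_M}A$ with $L\ge N$; note that $M$ is such an element. It suffices to show $N\ge L[d-1]$, since the assertion then follows by induction on $d$.

By (F1) and (F2), we may assume $L=A$. Then $N$ lies in degrees $-d,\dots,0$ and $M[1]$ lies in degrees $-1,0$. Suppose $N^{-d}\neq0$, and write $A=P\oplus P'$ with $\add P=\add N^{-d}$. Let $L':=\operatorname{cone}(f)\oplus P'$ be as in (F3). Since $N$ is $\nu$-stable, so are $P$, $P'$ and $L'$. Hence $L'$ is tilting.

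Let $Y$ be $N$ or $M[1]$, so that $\Hom(N,Y[d])=0$. Every map $N^{-d}\to Y^0$ defines a chain map $N\to Y[d]$, which is null-homotopic and hence radical. Therefore $Y^0\in\add P'$. Consequently every map $P\to Y^0$ factors through $f$, which gives $\Hom(L',Y[1])=0$. The groups $\Hom(L',Y[i])$ with $i\ge2$ vanish for degree reasons. Thus $L'\ge N$ and $M\ge L>L'\ge M[1]$, contradicting the choice of $L$.
\end{proof}

\subsection{Cartan matrices}
Consider the following condition on $A$:
\begin{equation}\tag{$*$}
\text{for each $M\in\smod A$, if $\nu M\cong M$ in $\smod A$, then $\Omega^3M\cong M$ in $\smod A$.}
\end{equation}
Write $A=P_1\oplus\dots\oplus P_r$, where each $P_i$ is the direct sum of one $\nu$-orbit of indecomposable projective modules. Define an $r\times r$ matrix $C=(c_{ij})$ by $c_{ij}:=\dim\Hom_A(P_i,P_j)$. It is symmetric, because $\kD\Hom_A(P_i,P_j)\cong\Hom_A(P_j,\nu P_i)\cong\Hom_A(P_j,P_i)$.

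\begin{lemma}\label{lem:cartan}
If $A$ satisfies $(*)$, then the following statements hold.
\begin{itemize}
\item[(1)] $C$ is positive definite.
\item[(2)] $\dim A$ is bounded by a number depending only on $|A|$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $S_i$ be the top of $P_i$ and $\ell_i:=\dim S_i$. We claim that there is an exact sequence
\begin{equation}\label{eq:period}
0\to S_i\to P_i\to\bigoplus_{j=1}^{r}P_j^{\oplus u_{ij}}\to P_i\to S_i\to0
\end{equation}
with integers $u_{ij}\ge0$. If $S_i=P_i$, take all $u_{ij}=0$. Otherwise $S_i$, being the sum of one $\nu$-orbit of simple modules, has no non-zero projective summand. Take a minimal projective resolution
\[
0\to\Omega^3S_i\to Q_2\to Q_1\to P_i\to S_i\to0.
\]
As $A$ is self-injective, the syzygies of $S_i$ have no non-zero projective summand, and $Q_2$ is an injective hull of $\Omega^3S_i$. So $(*)$ gives an isomorphism of modules $\Omega^3S_i\cong S_i$, and $Q_2\cong\nu P_i\cong P_i$. Finally, $Q_1$ is $\nu$-stable since $S_i$ is. This proves the claim.

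Put $U:=(u_{ij})$ and $E:=\operatorname{diag}(\ell_1,\dots,\ell_r)$. Applying $\Hom_A(P_k,-)$ to \eqref{eq:period} and counting dimensions, we get $(2I-U)C=2E$. Hence $C$ is invertible, and
\[
\Theta=(\theta_{ij}):=(2I-U)E=2EC^{-1}E
\]
is a symmetric integer matrix with $\theta_{ii}\le2\ell_i$ and $\theta_{ij}\le0$ for $i\ne j$.

(1) Let $\one:=(1,\dots,1)^{\mathsf T}$. The vector $w:=E^{-1}C\one$ has positive entries, and $\Theta w=2E\one$. Thus, for $0\ne z\in\mathbb{R}^r$,
\[
\sum_{i,j}\theta_{ij}(w_iz_i)(w_jz_j)=\sum_i2\ell_iw_iz_i^2-\sum_{i<j}\theta_{ij}w_iw_j(z_i-z_j)^2>0.
\]
So $\Theta$ is positive definite, and so is $C=2E\Theta^{-1}E$.

(2) Positive definiteness gives $\theta_{ij}^2\le\theta_{ii}\theta_{jj}\le4\ell_i\ell_j$, and we have $\ell_1+\dots+\ell_r=|A|$. For a given $|A|$, there are therefore only finitely many possible pairs $(E,\Theta)$. Each pair determines $C$, and hence $\dim A=\sum_{i,j}c_{ij}$.
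\end{proof}

\subsection{Tilting-discreteness}
We now combine the two parts of Lemma \ref{lem:cartan}.

\begin{theorem}\label{thm:syzygy}
A basic self-injective algebra $A$ satisfying $(*)$ is tilting-discrete.
\end{theorem}
\begin{proof}
Let $T$ be a basic tilting object and $B:=\End(T)$. By (F1) and (F2), $B$ is a basic self-injective algebra with $|B|=|A|$, and there is an equivalence $\smod A\simeq\smod B$ commuting with $\Omega$ and $\nu$. Hence $B$ satisfies $(*)$. By Lemma \ref{lem:cartan}(2), $\dim B\le\beta$ for a number $\beta$ independent of $T$.

Since $T$ is $\nu$-stable, its class in $K_0(\proj A)$ is $\sum_i g_i[P_i]$ for some $g\in\mathbb{Z}^r$. The Euler form of $\Kb(\proj A)$ is bilinear on $K_0(\proj A)$, so
\[
g^{\mathsf T}Cg=\sum_{j\in\mathbb{Z}}(-1)^j\dim\Hom(T,T[j])=\dim B\le\beta.
\]
By Lemma \ref{lem:cartan}(1), only finitely many $g$ satisfy this inequality. Hence $\ttilt{2_A}A$ is finite by (F4).

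This conclusion applies to every basic self-injective algebra with $(*)$, and in particular to $B$. By (F2), $\ttilt{2_T}A\cong\ttilt{2_B}B$ is finite for every $T$, and Proposition \ref{prop:AM} applies.
\end{proof}

\begin{example}
The Serre functor of $\smod A$ is $\Omega\nu$. So if $\smod A$ is $2$-Calabi--Yau, then $\Omega^3\cong\nu^{-1}$ and $(*)$ holds. This covers preprojective algebras of Dynkin type (see \cite{CIM26}), whose tilting-discreteness was proved in \cite{AM17}. We do not use this example below.
\end{example}

\section{The algebras $A_{n,m}$}\label{sec:example}
Fix positive integers $n,m$. Consider the quiver with vertices $(i,r)$, where $1\le i\le n$ and $r\in\mathbb{Z}/m\mathbb{Z}$, and with arrows
\[
a_{i,r}:(i,r)\to(i+1,r)\quad(i<n),\qquad b_{i,r}:(i,r)\to(i-1,r+1)\quad(i>1).
\]
Put $a:=\sum a_{i,r}$ and $b:=\sum b_{i,r}$. The algebra $A:=A_{n,m}$ of \cite[Section 4]{AK24} is the quotient of the path algebra by the relations
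\[
e_{i,r}(ab-ba)=a_{i,r}b_{i+1,r}-b_{i,r}a_{i-1,r+1},
\]
one for each vertex, where undefined arrows are read as zero.

\begin{theorem}\label{thm:main}
The algebra $A_{n,m}$ is self-injective, and the following statements hold.
\begin{itemize}
\item[(1)] If $\gcd(n-1,m)=1$, then $A_{n,m}$ is tilting-discrete.
\item[(2)] If $n,m\ge5$, then $A_{n,m}$ is not silting-discrete.
\end{itemize}
\end{theorem}

Define two automorphisms of the quiver by
\[
\psi(i,r):=(i,r+1),\qquad\eta(i,r):=(n+1-i,\,r+i-1),
\]
where $\psi$ preserves the two kinds of arrows and $\eta$ interchanges them. They induce automorphisms of $A$ such that $\psi$ fixes $a$ and $b$, while $\eta$ swaps $a$ and $b$. Clearly
\begin{equation}\label{eq:powers}
\psi^m=\mathrm{id},\qquad\eta^2=\psi^{n-1}.
\end{equation}
The theorem is a consequence of the next two propositions.

\begin{proposition}\label{prop:syzygy}
The following statements hold.
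\begin{itemize}
\item[(1)] $A$ is self-injective, and $\nu M\cong M_\eta$ for each module $M$.
\item[(2)] $\Omega^3M\cong\nu^{-1}(M_{\psi^{-1}})$ in $\smod A$ for each module $M$.
\end{itemize}
\end{proposition}

\begin{proposition}\label{prop:infinite}
If $n,m\ge5$, then $A$ has infinitely many isomorphism classes of basic two-term silting objects.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $\gcd(n-1,m)=1$, then $\psi^{-1}=\eta^k$ for some $k$ by \eqref{eq:powers}. Proposition \ref{prop:syzygy} then gives $\Omega^3M\cong\nu^{k-1}M$ in $\smod A$ for all $M$. Thus $(*)$ holds, and (1) follows from Theorem \ref{thm:syzygy}. Statement (2) follows from Proposition \ref{prop:infinite}.
\end{proof}

\subsection{A basis of $A_{n,m}$}
For a moment, let the first coordinate of the vertices range over $\mathbb{Z}$. Paths from $(i,r)$ are then arbitrary words in $a$ and $b$, and the relations identify exactly the words with the same number $s$ of letters $a$ and the same number $t$ of letters $b$. The largest and smallest first coordinates visited by these words are $i+s$ and $i-t$. We recover $A$ by killing the vertices with first coordinate outside $\{1,\dots,n\}$. Therefore $A$ has the basis
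\begin{equation}\label{eq:basis}
e_{i,r}a^sb^t\qquad(0\le s\le n-i,\quad0\le t\le i-1),
\end{equation}
and the remaining monomials are zero. The path $e_{i,r}a^sb^t$ ends at $(i+s-t,r+t)$.

\subsection{Proof of Proposition \ref{prop:syzygy}}
(1) Let $\lambda\in\kD A$ take the value $1$ on each $e_{i,r}a^{n-i}b^{i-1}$ and $0$ on the other basis elements. For a basis element $p=e_{i,r}a^sb^t$, put
\[
p^*:=e_{i+s-t,\,r+t}\,a^{n-i-s}b^{i-1-t}.
\]
This is again a basis element, and $\lambda(pq)=\delta_{p^*,q}$ for every basis element $q$. We have
\[
p^{**}=e_{n+1-i,\,r+i-1}\,a^tb^s=\eta(p).
\]
Hence $p\mapsto p^*$ permutes the basis, the form $(p,q)\mapsto\lambda(pq)$ is non-degenerate, and $\lambda(pq)=\lambda(q\eta(p))$. It follows that $x\mapsto\lambda(-\cdot x)$ is a bimodule isomorphism $A_\eta\to\kD A$, which proves (1).

(2) For $c\in\{a,b\}$, define an endomorphism of the right $A$-module $M\otimes_KA$ by
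\[
\partial_c(x\otimes y):=xc\otimes y-x\otimes cy.
\]
Let $F_c\subseteq M\otimes_KA$ be the direct sum of the projective modules $Me_v\otimes e_{v'}A$ over the arrows $v\to v'$ of kind $c$. The relation starting at a vertex $v$ ends at $\psi v$. So the standard exact sequence attached to the vertices, arrows and relations of $A$ (see \cite[\S1]{BK99}) is
\[
\bigoplus_vMe_v\otimes e_{\psi v}A
\xrightarrow{\left[\begin{smallmatrix}-\partial_b\\ \partial_a\end{smallmatrix}\right]}
F_a\oplus F_b
\xrightarrow{\left[\begin{smallmatrix}\partial_a&\partial_b\end{smallmatrix}\right]}
\bigoplus_vMe_v\otimes e_vA\longrightarrow M\longrightarrow0.
\]
(Applying $\Hom_A(-,Y)$ to the three projective terms gives the usual complex computing $\Hom_A(M,Y)$ and $\Ext^1_A(M,Y)$ for quiver representations, and the choice $Y=\kD A$ shows exactness.) Thus $\Omega^3M$ is stably isomorphic to the common kernel of $\partial_a$ and $\partial_b$ on the leftmost term.

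Put $M':=M_{\psi^{-1}}$. Then $M'e_{\psi v}=Me_v$, and $a,b$ act on $M'$ as they do on $M$. Identify $M\otimes_KA$ with $\Hom_K(\kD A,M')$ as a right $A$-module, by sending $x\otimes y$ to the map $\xi\mapsto\xi(y)x$. The leftmost term becomes the space of linear maps $h:\kD A\to M'$ commuting with all the idempotents $e_v$, and
\[
(\partial_ch)(\xi)=h(\xi)c-h(\xi c).
\]
Since $a$, $b$ and the $e_v$ generate $A$, the common kernel is $\Hom_A(\kD A,M')=\nu^{-1}M'$.\qed

\subsection{Proof of Proposition \ref{prop:infinite}}
As in \cite{AK24}, we find a hereditary idempotent subalgebra of Euclidean type; four of the five vertices used there are enough. Let
\[
e:=e_{4,0}+e_{2,1}+e_{4,1}+e_{2,2}.
\]
A basis element \eqref{eq:basis} starting at one of these vertices satisfies $r+t\le4<m$, so its second coordinate is never reduced modulo $m$. Each arrow along it therefore increases $i+2r$ by one. This number is $4$ at the first two vertices and $6$ at the last two. As $n\ge5$, it follows that $eAe$ has a basis consisting of the four idempotents and the four elements
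\[
e_{4,0}ab,\qquad e_{4,0}b^2,\qquad e_{2,1}a^2,\qquad e_{2,1}ab,
\]
one from each of the first two vertices to each of the last two. Thus $eAe$ is the path algebra of a quiver of type $\widetilde{\mathbf{A}}_3$ with two sources and two sinks.

This algebra has infinitely many indecomposable preprojective modules, and they have no self-extensions (\cite[Chapter VIII]{ASS06}). Their minimal projective resolutions are pairwise non-isomorphic indecomposable two-term presilting objects. The same is true of their images under the fully faithful functor
\[
-\otimes_{eAe}eA:\Kb(\proj eAe)\to\Kb(\proj A).
\]
By (F4), each image is a direct summand of a basic two-term silting object. Since one object has only finitely many indecomposable summands, infinitely many such silting objects occur.\qed

\end{document}
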